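\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Nl}{\mathbb{N}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\rmin}{r_{\rm min}}
\newcommand{\rcyc}{r_{\rm cyc}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\labelenumi}{{\em \roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
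\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Exact Localization Radii for Nets of Standard Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every endomorphism of a standard pair defines a net of real subspaces on the lightray or on two-dimensional Minkowski space. For irreducible pairs, Lechner and Longo showed that the local subspaces pass from trivial to cyclic at a single radius, and computed this radius under restrictions on the inner function describing the endomorphism. We determine it for all inner functions, in one dimension and for every mass in two dimensions, in terms of Beurling--Malliavin densities. In particular the radius is not additive, which answers a question of these authors.

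We also remove the irreducibility assumption. For finite multiplicity we prove an exact local formula for the cyclicity threshold, which amounts to a Beurling--Malliavin theorem for matrix-valued inner functions. For arbitrary non-degenerate pairs, a variational principle reduces the thresholds for non-triviality and for cyclicity to the scalar formula.
\end{abstract}

\section{Introduction}

Operator-algebraic constructions of quantum field theories often start from the observables of half lines or wedges, and obtain those of bounded regions as intersections \cite{BGL02,Lec08}. The central question is then whether these intersections are large, or contain anything at all. The one-particle version of this question concerns intersections of real standard subspaces, for whose general theory we refer to \cite{CLL26}.

Lechner and Longo \cite{LL15} introduced a family of models in which the question takes a quantitative form. Given a standard pair $(H,T)$ and an endomorphism $V$ of it, they attach to the interval $(-r,r)$ the real subspace
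\begin{align}\label{eq:intro}
	T(-r)VH\cap T(r)H'\,,
\end{align}
and proceed similarly for double cones in two dimensions. By a theorem of Longo and Witten \cite{LW11}, $V$ is multiplication by a symmetric inner function $\Phi$ on the upper half plane, with values in the operators on a multiplicity space. For irreducible pairs $\Phi=\varphi$ is scalar, and the main result of \cite{LL15} is that \eqref{eq:intro} is trivial below a radius $r_\varphi$ and cyclic above it. The same holds, with a radius $r_{m,\varphi}$, for mass $m>0$ in two dimensions.

These radii were determined only in part. It is shown in \cite{LL15} that $r_\varphi=\infty$ if $\varphi$ has a singular measure on $\Rl$ or if the convergence exponent $\rho_\varphi$ of its zeros exceeds $1$. If there is no singular measure and $\rho_\varphi<1$, then $r_\varphi=\frac12x_\varphi$, where $e^{ix_\varphi p}$ is the exponential factor of $\varphi$. For $\rho_\varphi=1$ one family of examples is computed, and for $r_{m,\varphi}$ there are bounds and examples. The authors also observe that $r_{\varphi_1\varphi_2}\leq r_{\varphi_1}+r_{\varphi_2}$, and raise the possibility that equality always holds. Localization radii of reducible pairs are not considered. More recent related work has dealt with the different intersection $\varphi H'\cap H$ \cite{CL25} and with the structure of half-sided inclusions \cite{Kt25,ANS26}.

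To give an overview of our results, we first state the answer for irreducible pairs. Put
\begin{align*}
	R(\varphi)=\tfrac12\,x_\varphi+\pi D_\varphi\,,
\end{align*}
where $D_\varphi$ is the Beurling--Malliavin density of the zeros of $\varphi$ near infinity. Then
\begin{align}\label{eq:intro2}
	r_\varphi=R(\varphi)\,,\qquad
	r_{m,\varphi}=\max\{R(\varphi),R(\gamma_m\varphi)\}\,,\qquad
	(\gamma_m\varphi)(p):=\varphi\big(-\tfrac{m^2}{4p}\big)\,,
\end{align}
provided $\varphi$ is meromorphic on $\Cl$, respectively on $\Cl\backslash\{0\}$. Otherwise the radius is infinite.

Our main result, Theorem~\ref{thm:main}, is that \eqref{eq:intro2} gives the exact cyclicity threshold for every finite multiplicity. For matrix-valued $\Phi$, this threshold cannot be found by counting zeros of the determinant. We define $R(\Phi)$ instead by an extremal problem on discs: how large must an analytic function $g$ and its image $\Phi g$ be, if $g$ has a prescribed value at the center?

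After setting up the problem in Section~\ref{sec:pairs}, we prove this theorem in Section~\ref{sec:main}. In Section~\ref{sec:irreducible} we deduce \eqref{eq:intro2}, and show that $r_{\varphi_1\varphi_2}$ can take any value between $\max\{r_{\varphi_1},r_{\varphi_2}\}$ and $r_{\varphi_1}+r_{\varphi_2}$. Section~\ref{sec:reducible} contains optimal bounds in terms of $\det\Phi$, and variational formulas covering all non-degenerate pairs. We comment on what remains open in Section~\ref{sec:conclusions}. Two technical proofs are deferred to Appendix~\ref{sec:appendix}.

Our methods owe much to the theory of completeness of exponentials. The first formula in \eqref{eq:intro2} is essentially a translation of the theorem of Beurling and Malliavin \cite{BM67}, whose formulation in terms of scalar inner functions and Toeplitz kernels was developed by Makarov and Poltoratski \cite{MP10}. We are not aware of an earlier matrix version. Our lower bound adapts the classical use of Jensen's formula \cite[Ch.~IX]{Koo92}; see \cite{Kha11} for a related scalar criterion. The upper bound relies on the multiplier theorem of \cite{BM62} and on Beurling's minimum principle \cite{Beu65}. Combining averages over discs with the $\dbar$-equation is familiar from interpolation theory \cite{BO95}, and the $\dbar$-equation was applied to multiplier problems by Cohen \cite{Coh23}, following Bourgain. The extremal problem we use is a supremum norm analogue of Inayama's extension index \cite{Ina22}.

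\section{Endomorphism subnets and their localization radii}\label{sec:pairs}

We follow the conventions of \cite{LL15}, and take all Hilbert spaces to be separable. A closed real subspace $H\subset\Hil$ is {\em cyclic} if $H+iH$ is dense, and {\em standard} if both $H$ and its symplectic complement $H'$ are cyclic. A one- or two-dimensional {\em standard pair} $(H,T)$ consists of a standard subspace and a unitary representation $T(\xi)=e^{i\xi P}$, respectively $T(\xi)=e^{i(\xi_+P_++\xi_-P_-)}$, with positive generators. It is required that $T(\xi)H\subset H$ for $\xi>0$, respectively for $\xi_+>0>\xi_-$. Our pairs are always {\em non-degenerate}, i.e.\ $T$ has no non-zero invariant vector. An {\em endomorphism} is a unitary $V$ which commutes with $T$ and satisfies $VH\subset H$.

Let $\xi_r:=r$ in one dimension, and $\xi_r:=(r,-r)$ in two dimensions. The subspace attached to the interval $(-r,r)$, or to the double cone with this base, is
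\begin{align}
	K_V(r):=T(-\xi_r)VH\cap T(\xi_r)H'\,,\qquad r>0\,.
\end{align}
It increases with $r$. For reducible pairs there are two thresholds to be distinguished.

\begin{definition}
	The minimal localization radius and the cyclicity radius of $V$ are
	\begin{align*}
		\rmin(V):=\inf\{r>0:K_V(r)\neq\{0\}\}\,,\qquad
		\rcyc(V):=\inf\{r>0:K_V(r)\text{ \rm is cyclic}\}\,,
	\end{align*}
	with $\inf\emptyset=\infty$.
\end{definition}

A one-dimensional pair is determined by its multiplicity $n\in\Nl\cup\{\infty\}$. It can be realized on $\Hil=L^2(\Rl_+,dp/p;\NN)$, where $\NN=\Cl^n$ or $\ell^2$, with $P$ multiplication by $p$. Let
\begin{align*}
	\Hy_\pm:=\sqrt z\cdot\Hy^2(\Cl_\pm,\NN)\,,\qquad f^\sharp(z):=\overline{f(-\bar z)}\,,
\end{align*}
where $\Hy^2(\Cl_\pm,\NN)$ are the Hardy spaces of the upper and lower half planes. Then $H$ and $H'$ consist of the boundary values on $\Rl_+$ of the $\sharp$-invariant elements of $\Hy_+$ and $\Hy_-$, respectively. This is \cite[Lemma~4.1]{LL15}, written in the variable $p=e^\theta$.

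A bounded analytic function $\Phi:\Cl_+\to\mathcal B(\NN)$ is {\em inner} if its boundary values are unitary almost everywhere, and {\em symmetric} if its matrix entries are $\sharp$-invariant. The endomorphisms are exactly the operators $V=\Phi(P)$ with $\Phi$ symmetric inner \cite[Thm.~2.6]{LW11}.

A two-dimensional pair has {\em mass} $m>0$ if $4P_+P_-=m^2$. The preceding description then applies with $P_+$ in place of $P$. To treat both cases together, {\em we use the label $m=0$ for one-dimensional pairs}. Thus, for all $m\geq0$,
\begin{align}
	K_V(r)=e_r^{-1}\Phi H\cap e_rH'\,,\qquad
	e_r(z):=e^{ir(z-\kappa/z)}\,,\qquad\kappa:=\tfrac14m^2\,.
\end{align}
General two-dimensional pairs are reduced to these cases at the end of Section~\ref{sec:reducible}.

We now rephrase the problem in terms of analytic functions, writing $z=x+iy$ and $\Cl^*=\Cl\backslash\{0\}$ throughout. For an inner function $\Phi$, not necessarily symmetric, let
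\begin{align}
	N^m_\Phi(r):=\{(f,g)\,:\,f\in e_r\Hy_-,\;\;g\in e_r^{-1}\Hy_+,\;\;f=\Phi g\text{ a.e.\ on }\Rl\}\,.
\end{align}
By a {\em section} of $\Phi$ on an open set $U\subset\Cl^*$ we mean a pair $s=(f,g)$ of analytic functions $U\to\NN$ such that
\begin{align*}
	f(z)=\Phi(z)g(z)\quad(y>0)\,,\qquad g(z)=\Phi(\bar z)^*f(z)\quad(y<0)\,.
\end{align*}
The function $|s|:=\max\{|f|,|g|\}$ is subharmonic. As $\Phi$ is contractive,
\begin{align}\label{eq:norm}
	|s|=|g|\quad\text{for }y\geq0\,,\qquad|s|=|f|\quad\text{for }y\leq0\,.
\end{align}
We denote by $\Sec^m_\Phi(r)$ the space of sections on $\Cl^*$ which satisfy, for some $C>0$ and $N\in\Nl$,
\begin{align}\label{eq:growth}
	|s(z)|\leq C\,(|z|+|z|^{-1})^N\,e^{r|y|+r|\im(\kappa/z)|}\,.
\end{align}
The following proposition is proven in Appendix~\ref{app:sections}.

\begin{proposition}\label{prop:sections}
	Let $\Phi$ be inner, $m\geq0$ and $r>0$.
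	\begin{enumerate}
		\item If $\Phi$ is symmetric, then $K_V(r)+iK_V(r)=\{f|_{\Rl_+}:(f,g)\in N^m_\Phi(r)\}$.
		\item Each element of $N^m_\Phi(r)$ continues analytically to an element of $\Sec^m_\Phi(r)$.
		\item For $s\in\Sec^m_\Phi(r)$ and $r'>r$, there is a scalar entire function $\chi\neq0$ with $\chi s\in N^m_\Phi(r')$.
	\end{enumerate}
\end{proposition}

We call finitely many sections on a connected open set {\em independent} if their values are linearly independent at one point, and hence outside a discrete set. The {\em rank} of a space of sections is the supremum of the sizes of its independent subsets. For finite $k\leq n$ we put
\begin{align}
	r^m_k(\Phi):=\inf\{r>0:\rank\Sec^m_\Phi(r)\geq k\}=\inf\{r>0:\rank N^m_\Phi(r)\geq k\}\,.
\end{align}
The two infima agree by Proposition~\ref{prop:sections}. For scalar $\varphi$ we write $r^m(\varphi):=r^m_1(\varphi)$.

\begin{lemma}\label{lem:RS}
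	Let $V$ be the endomorphism given by a symmetric inner function $\Phi$.
	\begin{enumerate}
		\item If $\eta\in\Hil$ is orthogonal to $K_V(r)$, and $(f,g)\in N^m_\Phi(r')$ for some $r'<r$, then $\langle\eta(p),f(p)\rangle=0$ for almost all $p>0$.
		\item $\rmin(V)=r^m_1(\Phi)$. If $n<\infty$, then $\rcyc(V)=r^m_n(\Phi)$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	{\em i)} This is the Reeh--Schlieder argument. For $|t|<r-r'$ we have $e^{itz}(f,g)\in N^m_\Phi(r)$. So the Fourier transform of the integrable function $p^{-1}\langle\eta(p),f(p)\rangle$, supported in $\Rl_+$, vanishes on an interval. Being the boundary value of a bounded analytic function, it vanishes identically.

	{\em ii)} The first claim is clear from Proposition~\ref{prop:sections}. If $r>r^m_n(\Phi)$, we can apply {\em i)} to $n$ independent sections $(f_j,g_j)$. By \eqref{eq:norm}, the vectors $f_j(p)$ span $\Cl^n$ for almost all $p$, so $\eta=0$ and $K_V(r)$ is cyclic. If $r<r^m_n(\Phi)$, take a maximal independent set $(f_1,g_1),\dots,(f_k,g_k)$ in $N^m_\Phi(r)$. As $k<n$, there is $0\neq\eta\in\Hil$ which is pointwise orthogonal to $f_1,\dots,f_k$. By maximality, $\eta$ is orthogonal to $K_V(r)$.
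\end{proof}

In particular, $r^0(\varphi)=r_\varphi$ and $r^m(\varphi)=r_{m,\varphi}$, $m>0$, are the radii of \cite{LL15}.

\section{Cyclicity of local subspaces for finite multiplicity}\label{sec:main}

In this section $n<\infty$. Suppose that $\Phi$ continues meromorphically to $\Cl^*$. It is then analytic and unitary at each real point of $\Cl^*$, and $\Phi(z)^{-1}=\Phi(\bar z)^*$. Let $D(x,L)$ be the open disc with center $x$ and radius $L$. A function $\om$ on $\Rl$ is {\em Poisson integrable} if $\int|\om(x)|(1+x^2)^{-1}dx<\infty$.

\begin{definition}\label{def:R}
	Let $\Phi$ be inner and meromorphic on $\Cl^*$.
	\begin{enumerate}
		\item For $x\in\Rl$ and $0<L\leq|x|/2$, let $\tau_\Phi(x,L)$ be the least $\tau\geq0$ such that for each unit vector $v\in\Cl^n$, there is a section $s=(f,g)$ on $D(x,L)$ with $g(x)=v$ and $|s|\leq e^\tau$.
		\item $R(\Phi)\in[0,\infty]$ is the infimum of all $r>0$ for which there is a Poisson integrable $\om\geq0$ such that
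		\begin{align}\label{eq:R}
			\tau_\Phi(x,L)\leq\tfrac2\pi\,rL+\om(x)\qquad\text{for all }\;0<L\leq|x|/2
		\end{align}
		holds for almost every $x$ outside some bounded interval.
	\end{enumerate}
\end{definition}

The number $\tau_\Phi(x,L)$ is finite, since one may take for $g$ the product of $v$ with a polynomial cancelling the poles of $\Phi$ in the closed disc. The least $\tau$ exists by Montel's theorem. The factor $\frac2\pi L$ is the mean value of $|y|$ over $\partial D(x,L)$. For $m>0$ we write $(\gamma_m\Phi)(z):=\Phi(-\kappa/z)$, which is again inner.

\begin{theorem}\label{thm:main}
	Let $\Phi$ be an $n\times n$ inner function, $n<\infty$.
	\begin{enumerate}
		\item If $\Phi$ continues meromorphically to $\Cl$, then $r^0_n(\Phi)=R(\Phi)$. Otherwise $r^0_n(\Phi)=\infty$.
		\item Let $m>0$. If $\Phi$ continues meromorphically to $\Cl^*$, then
		\begin{align*}
			r^m_n(\Phi)=\max\{R(\Phi),R(\gamma_m\Phi)\}\,.
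		\end{align*}
		Otherwise $r^m_n(\Phi)=\infty$.
	\end{enumerate}
	For symmetric $\Phi$, the space $K_V(r)$ is cyclic above this radius and not cyclic below it.
\end{theorem}

The last sentence restates Lemma~\ref{lem:RS}. The proof of {\em i)} and {\em ii)} occupies the next three subsections.

\subsection{The lower bound}

Suppose that $\Sec^m_\Phi(r)$ has rank $n$, and let $S=(F,G)$ be the pair of matrices whose columns are $n$ independent elements of it. By \eqref{eq:norm}, $\det G\not\equiv0$, so $\Phi=FG^{-1}$ is meromorphic on $\Cl^*$. If $m=0$, then $F$ and $G$ have at most poles at the origin, and $\Phi$ is meromorphic on $\Cl$.

Let $|x|\geq2$ with $\det G(x)\neq0$, and let $L\leq|x|/2$. Let $q$ be the outer function on $D(x,L)$ with modulus $e^{-r|y|}$ on the boundary, so that $|q(x)|=e^{-2rL/\pi}$. For a unit vector $v$, the section
\begin{align*}
	s(z):=\frac{q(z)}{q(x)}\,S(z)\,G(x)^{-1}v
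\end{align*}
has $g(x)=v$. By \eqref{eq:growth} and the maximum principle, $|s|\leq C|x|^N\|G(x)^{-1}\|\,e^{2rL/\pi}$ on the disc, with $C$ independent of $x$, $L$ and $v$. Hence \eqref{eq:R} holds with
\begin{align*}
	\om(x):=\log^+\big(C|x|^N\|G(x)^{-1}\|\big)\,,\qquad|x|\geq2\,,
\end{align*}
and $\om:=0$ elsewhere.

The function $\big(z/(z+i)^2\big)^{nN}e_r^n\det G$ is bounded and analytic on $\Cl_+$ and not identically zero. Therefore $\log|\det G|$ is Poisson integrable. Since $\|G^{-1}\|\leq\|G\|^{n-1}/|\det G|$, so is $\om$, and we obtain $R(\Phi)\leq r$. For $m>0$, the substitution $z\mapsto-\kappa/z$ maps $\Sec^m_\Phi(r)$ onto $\Sec^m_{\gamma_m\Phi}(r)$, so that also $R(\gamma_m\Phi)\leq r$. This proves ``$\geq$'' in Theorem~\ref{thm:main}, including the non-meromorphic cases.

\subsection{Sections near infinity}

For the converse we have to assemble the unrelated sections on discs provided by \eqref{eq:R} into sections on a full neighborhood of infinity. We use two tools. The first is the multiplier theorem.

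\begin{theorem}{\bf\cite{BM62,Koo92}}\label{thm:BM1}
	Let $u\geq0$ be a Lipschitz continuous, Poisson integrable function on $\Rl$, and $\delta>0$. Then there is an entire function $\chi\neq0$ of exponential type at most $\delta$ such that $\chi e^u$ is bounded on $\Rl$.
\end{theorem}

The second tool selects a disc around each real point. For Poisson integrable $\om\geq0$, let
\begin{align*}
	\Om(z):=\frac1\pi\int_\Rl\frac{|y|\,\om(t)}{|z-t|^2}\,dt\,,\qquad z\notin\Rl\,,
\end{align*}
and let $\Om_{x,L}$ be the mean value of $\Om$ over $\partial D(x,L)$. The next lemma is proven in Appendix~\ref{app:scale}.

\begin{lemma}\label{lem:scale}
	For each $\eps>0$ there is a Poisson integrable function $\ell:\Rl\to[\eps^{-1},\infty)$, with Lipschitz constant $\frac14$ and $\ell(x)=o(|x|)$ at infinity, such that for every $x\in\Rl$ one has
	\begin{align*}
		\Om_{x,L}\leq\eps L\qquad\text{for some }L\in[\ell(x),2\ell(x)]\,.
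	\end{align*}
\end{lemma}

\begin{proposition}\label{prop:infinity}
	Let $\Phi$ be inner and meromorphic on $\Cl^*$, and $a>R(\Phi)$. Then outside some disc there are $n$ independent sections satisfying $|s(z)|\leq Ce^{a|y|}$.
\end{proposition}
\begin{proof}
	The sections of $\Phi$ are the holomorphic sections of a rank $n$ holomorphic subbundle $E\subset\Cl^*\times\Cl^{2n}$. Its fiber is $\{(\Phi(z)g,g):g\in\Cl^n\}$ where $\Phi$ is analytic, and $\{(f,\Phi(z)^{-1}f):f\in\Cl^n\}$ where $\Phi^{-1}$ is analytic. We give $E$ the norm $\max\{|f|,|g|\}$ and the dual bundle $E^*$ the dual norm, and denote their bilinear pairing by $h\cdot s$. By \eqref{eq:norm}, the coordinate $g$ trivializes $E$ holomorphically and isometrically for $y\geq0$, and $f$ does so for $y\leq0$.

	Choose $R(\Phi)<r<r'<a$ and $\om$ as in \eqref{eq:R}. Let $\ell$ be given by Lemma~\ref{lem:scale} with $\eps:=(r'-r)/\pi$. Fix $\rho>0$ so large that for $|x|>\rho$ we have $2\ell(x)\leq|x|/2$, and \eqref{eq:R} holds almost everywhere. Put $U:=\{|z|>\rho\}$, $c:=4r'+2$, and
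	\begin{align*}
		\phi(z):=r'|y|-\Om(z)\,,\qquad w(z):=(1+|z|)^2\,e^{r'|y|+c\,\ell(x)}\,.
	\end{align*}
	Let $h$ be a smooth section of $E^*$ with compact support in $U$, extended by zero, and write $\dbar=\partial/\partial\bar z$. We shall compare the three finite numbers
	\begin{align*}
		M:=\sup_{z\notin\Rl}|h(z)|\,e^{\phi(z)}\,,\qquad
		M_0:=\esssup_{x\in\Rl}|h(x)|\,e^{-\om(x)}\,,\qquad
		M_1:=\sup_{z}w(z)\,|\dbar h(z)|\,.
	\end{align*}

	{\em Step 1: Half planes.} Let $z\in\Cl_+$, and let $Q$ be analytic on $\Cl_+$ with $|Q|=e^\phi$. It is bounded on the support of $h$ and has boundary modulus $e^{-\om}$ almost everywhere. In the trivialization by $g$, apply the Cauchy--Pompeiu formula to
	\begin{align*}
		\zeta\longmapsto h(\zeta)\,Q(\zeta)\,\frac{z-\bar z}{\zeta-\bar z}
	\end{align*}
	on $\{\im\zeta>\delta\}$, and let $\delta\to0$. The last factor has modulus at most $2$, so with $dA$ denoting area measure,
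	\begin{align*}
		|h(z)|\,e^{\phi(z)}
		\leq\frac1\pi\int_\Rl\frac{y\,|h(t)|\,e^{-\om(t)}}{|t-z|^2}\,dt
		+\frac{2M_1}{\pi}\int_{\Cl_+}\frac{dA(\zeta)}{(1+|\zeta|)^2\,|\zeta-z|}\,.
	\end{align*}
	The second integral is bounded uniformly in $z$. The lower half plane is treated in the same way, and we get, with an absolute constant $C_0$,
	\begin{align}\label{eq:step1}
		M\leq M_0+C_0M_1\,.
	\end{align}

	{\em Step 2: Discs.} Let $x$ be a real point with $|x|>\rho$ at which \eqref{eq:R} holds and $\om(x)<\infty$. Take $L$ as in Lemma~\ref{lem:scale}, and put $D:=D(x,L)$. Choose a unit vector in the fiber $E_x$ on which $h(x)$ attains its norm. By \eqref{eq:R}, it extends to a section $s$ on $D$ with
	\begin{align*}
		|h(x)\cdot s(x)|=|h(x)|\,,\qquad|s|\leq e^{2rL/\pi+\om(x)}\,.
	\end{align*}
	Let $q$ be the outer function on $D$ with boundary modulus $e^\phi$. Then $|q|\leq e^{r'L}$, and
	\begin{align*}
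		|q(x)|=e^{2r'L/\pi-\Om_{x,L}}\geq e^{2rL/\pi+\eps L}\,.
	\end{align*}
	Apply the Cauchy--Pompeiu formula at $x$ to the scalar function $(h\cdot s)\,q$, on concentric discs increasing to $D$. Almost everywhere on $\partial D$ we have $|h||q|\leq M$, and $\frac1\pi\int_D|\zeta-x|^{-1}dA(\zeta)=2L$. By bounded convergence,
	\begin{align*}
		|h(x)|\,|q(x)|\leq e^{2rL/\pi+\om(x)}\Big(M+2L\,e^{r'L}\sup_D|\dbar h|\Big)\,.
	\end{align*}
	Since $L\leq2\ell(x)$, the Lipschitz property gives $\ell(\re\zeta)\geq\ell(x)/2$ on $D$. Hence $\sup_D|\dbar h|\leq M_1e^{-c\ell(x)/2}$. On the other hand $2Le^{r'L}\leq4e^{c\ell(x)/2}$ by the choice of $c$. Therefore
	\begin{align*}
		|h(x)|\,e^{-\om(x)}\leq e^{-\eps L}(M+4M_1)\,.
	\end{align*}
	As $\eps L\geq1$, and $h(x)=0$ for $|x|\leq\rho$, it follows that $M_0\leq\frac12M+2M_1$. Inserting this into \eqref{eq:step1} yields the a priori estimate
	\begin{align}\label{eq:apriori}
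		M\leq(2C_0+4)\,M_1\,.
	\end{align}

	{\em Step 3: Duality.} Fix $z_0:=i(\rho+3)$ and $v\in E_{z_0}$. By \eqref{eq:apriori}, the map $w\,\dbar h\mapsto h(z_0)\cdot v$ is a well-defined bounded functional on a subspace of $C_0(U,E^*)$. The theorems of Hahn--Banach and Riesz provide an $E$-valued measure $\sigma$ on $U$ with
	\begin{align*}
		\int_U w^{-1}\,d|\sigma|<\infty\,,\qquad\int_U\dbar h\cdot d\sigma=h(z_0)\cdot v\quad\text{for all }h\,.
	\end{align*}
	The second condition says that $\dbar\sigma=-v\,\delta_{z_0}$ in the sense of distributions. By Weyl's lemma, $\sigma$ is a meromorphic section times $dA$, whose only possible pole is a simple one at $z_0$ with residue $-v/\pi$. So $s:=-\pi(z-z_0)\sigma$ is a section on $U$ with $s(z_0)=v$.

	As $|s|$ is subharmonic and $\log w$ is Lipschitz, averaging over unit discs gives
	\begin{align}\label{eq:rough}
		|s(z)|\leq C\,(1+|z|)^3\,e^{r'|y|+c\,\ell(x)}\,,\qquad|z|>\rho+1\,.
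	\end{align}
	Letting $v$ run through a basis, we obtain $n$ independent sections with this bound.

	{\em Step 4: The multiplier.} Take $\chi$ from Theorem~\ref{thm:BM1}, with $u(x)=c\,\ell(x)+3\log(1+|x|)$ and $\delta=(a-r')/2$. By \eqref{eq:rough}, in the region $|z|\geq\rho+2$ the section $\chi s$ is of exponential type, bounded on the real axis, and $O(e^{a|y|})$ on the imaginary axis. The Phragm\'en--Lindel\"of principle, applied to $e^{\pm iaz}\chi s$ in the four quadrants of this region, gives $|\chi s|\leq Ce^{a|y|}$. Multiplication by $\chi$ preserves independence, so the proof is complete.
\end{proof}

\subsection{Gluing the two ends}

We can now finish the proof of Theorem~\ref{thm:main}. Let $\Phi$ be meromorphic as required in {\em i)} or {\em ii)}, and let $a$ be larger than the value claimed there for $r^m_n(\Phi)$. We must show that $\Sec^m_\Phi(a)$ has rank $n$.

Proposition~\ref{prop:infinity} gives a matrix $S_\infty$ of $n$ independent sections near infinity, bounded by $Ce^{a|y|}$. There is also such a matrix $S_0$ on a punctured neighborhood of $0$, bounded by $Ce^{a|\im(\kappa/z)|}$. For $m=0$ we take $S_0=(\Phi,1)$. For $m>0$ we apply the proposition to $\gamma_m\Phi$ and substitute $-\kappa/z$ for $z$.

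Choose radii $\rho_0<\rho_\infty$ such that $S_0$ is a frame of $E$ near the circle $|z|=\rho_0$, and $S_\infty$ is a frame near $|z|=\rho_\infty$. By means of these frames, glue the restriction of $E$ to a neighborhood of the annulus $\rho_0\leq|z|\leq\rho_\infty$ to trivial bundles over the two complementary discs of the Riemann sphere. By the Birkhoff--Grothendieck theorem \cite{Gro57}, the resulting holomorphic bundle is a direct sum of line bundles $\mathcal O(k_j)$. It therefore has a holomorphic frame over $\Cl$ with at most a pole at $\infty$.

Such a frame defines a matrix $S$ of $n$ independent sections of $E$ on $\Cl^*$ with
\begin{align*}
	S=S_0A_0\quad\text{for }0<|z|\leq\rho_0\,,\qquad S=S_\infty A_\infty\quad\text{for }|z|\geq\rho_\infty\,.
\end{align*}
Here $A_0$ and $A_\infty$ are analytic $n\times n$ matrices, $A_0$ is bounded, and $A_\infty$ grows at most polynomially. The columns of $S$ thus satisfy \eqref{eq:growth} with $r=a$.\hfill$\square$

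\section{Irreducible standard pairs}\label{sec:irreducible}

Let $\varphi$ be a scalar inner function. Its canonical factorization consists of an exponential $e^{ix_\varphi z}$ with $x_\varphi\geq0$, a Blaschke product, and a factor given by a singular measure $\mu_\varphi$ on $\Rl$. Recall that $\varphi$ is meromorphic on $\Cl$ if and only if $\mu_\varphi=0$ and the zeros have no finite limit point. It is meromorphic on $\Cl^*$ if and only if $\mu_\varphi$ is concentrated at $0$ and the zeros have no finite limit point other than $0$.

In this situation the extremal problem of Definition~\ref{def:R} can be solved. If $\varphi=e^{i\vartheta}$ on $\Rl\backslash\{0\}$ with $\vartheta$ smooth, then
\begin{align}\label{eq:jensen}
	\tau_\varphi(x,L)=\frac1{2\pi}\int_{x-L}^{x+L}\log\frac{L}{|t-x|}\;\vartheta'(t)\,dt\,.
\end{align}
Indeed, let $s_0$ be a zero-free section near the closed disc. Every section on the disc has the form $us_0$ with $u$ analytic. The ratio $\sup|us_0|/|us_0(x)|$ is smallest when $u$ is outer and $|us_0|=1$ on the boundary. Thus $\tau_\varphi(x,L)$ is the boundary mean of $\log|s_0|$ minus its value at $x$. By \eqref{eq:norm}, the Laplacian of $\log|s_0|$ is the measure $\vartheta'(t)dt$ on the real axis, and \eqref{eq:jensen} follows from Jensen's formula.

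To express $R(\varphi)$ through the zeros, we recall the second theorem of Beurling and Malliavin. A family of disjoint bounded intervals $J_j\subset\Rl$ is {\em long} if
\begin{align*}
	\sum_j\frac{|J_j|^2}{1+{\rm dist}(0,J_j)^2}=\infty\,.
\end{align*}
The {\em Beurling--Malliavin density} $D(\Gamma)$ of a real sequence $\Gamma$ is the supremum of all $d\geq0$ such that $\#(\Gamma\cap J_j)\geq d|J_j|$ for all intervals of some long family. For a complex sequence $\Lambda$, let $\Lambda^*$ be the sequence of the numbers $1/\re(1/\la)$, where $\la\in\Lambda$ and $\re\la\neq0$. Points are always counted with multiplicity.

\begin{theorem}{\bf\cite{BM67}}\label{thm:BM2}
	Let $\Lambda\subset\Cl^*$ have no finite limit point and satisfy $\sum_{\la\in\Lambda}|\im(1/\la)|<\infty$. Then $\pi D(\Lambda^*)$ is the infimum of all $r>0$ for which some non-zero entire function of exponential type at most $r$, square integrable on $\Rl$, vanishes on $\Lambda$.
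\end{theorem}

For this formulation see also \cite[Sect.~1.1]{MP10} and \cite[Ch.~IX--X]{Koo92}. We put $D_\varphi:=D(\Lambda^*)$, where $\Lambda$ consists of the zeros $\la$ of $\varphi$ with $|\la|\geq1$.

\begin{theorem}\label{thm:scalar}
	Let $\varphi$ be a scalar inner function.
	\begin{enumerate}
		\item If $\varphi$ is meromorphic on $\Cl$, then $r^0(\varphi)=\frac12x_\varphi+\pi D_\varphi$. Otherwise $r^0(\varphi)=\infty$.
		\item Let $m>0$. If $\varphi$ is meromorphic on $\Cl^*$, then
		\begin{align*}
			r^m(\varphi)=\max\big\{\tfrac12x_\varphi+\pi D_\varphi\,,\;\tfrac12x_{\gamma_m\varphi}+\pi D_{\gamma_m\varphi}\big\}\,.
		\end{align*}
		Otherwise $r^m(\varphi)=\infty$.
	\end{enumerate}
\end{theorem}
\begin{proof}
	By Theorem~\ref{thm:main}, it suffices to show $R(\varphi)=\frac12x_\varphi+\pi D_\varphi$ for $\varphi$ meromorphic on $\Cl^*$. Write $\varphi=e^{ix_\varphi z}B\varphi_0$, where $B$ is the Blaschke product with zeros $\Lambda$. Then $B$ is meromorphic on $\Cl$, and $\varphi_0^{\pm1}$ are bounded and analytic near infinity. So removing $\varphi_0$ changes $\tau_\varphi(x,L)$ by a bounded amount for large $|x|$. By \eqref{eq:jensen}, the exponential factor contributes exactly $x_\varphi L/\pi$. Moreover, \eqref{eq:R} cannot hold for $B$ with a negative $r$, because $|x|$ is not Poisson integrable. Hence
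	\begin{align*}
		R(\varphi)=\tfrac12x_\varphi+R(B)=\tfrac12x_\varphi+r^0(B)\,.
	\end{align*}

	Let $0\neq(f,g)\in\Sec^0_B(r)$ and $\delta>0$. With $N$ as in \eqref{eq:growth}, the function $z^{-N-1}(\sin\delta z)^{2N+2}f$ is entire of type at most $r+(2N+2)\delta$, square integrable on $\Rl$, and vanishes on $\Lambda$. Conversely, let $f$ be as in Theorem~\ref{thm:BM2}. Then $|f|\leq Ce^{r|y|}$, the function $f/B$ is entire, and $e^{irz}f/B$ is bounded on $\Cl_+$. So $(f,f/B)\in\Sec^0_B(r)$. Theorem~\ref{thm:BM2} now gives $r^0(B)=\pi D_\varphi$.
\end{proof}

\noindent{\em Remark:} For $\rho_\varphi<1$ one has $D_\varphi=0$, and for $\varphi(p)=\sin(\nu p-iq)/\sin(\nu p+iq)$ one has $D_\varphi=\nu/\pi$. This recovers the values computed in \cite{LL15}. The two-dimensional estimates there are stated with $\gamma=\gamma_2$, and for general $m$ have to be read with $\gamma_m$. For instance, the translation $\varphi(p)=e^{-ic/p}$ has radius $2c/m^2$.
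\medskip

We turn to products. The next result, for $n=2$, shows that the bounds
\begin{align*}
	\max\{r_{\varphi_1},r_{\varphi_2}\}\leq r_{\varphi_1\varphi_2}\leq r_{\varphi_1}+r_{\varphi_2}
\end{align*}
of \cite[Sect.~4.1]{LL15} are the only relations between three finite radii of this kind. In particular, $\varphi\mapsto r_\varphi$ is not a semigroup homomorphism.

\begin{proposition}\label{prop:products}
	Let $0\leq a_1\leq\dots\leq a_n\leq a\leq a_1+\dots+a_n<\infty$. There are symmetric Blaschke products $B_1,\dots,B_n$ such that $r^m(B_k)=a_k$ and $r^m(B_1\cdots B_n)=a$ for all $m\geq0$.
\end{proposition}
\begin{proof}
	Write $a=\theta\,(a_1+\dots+a_n)$ with $\theta\in[0,1]$. Define even functions $d_k$ on $\Rl$, vanishing on $(-1,1)$, by setting on each block $[2^j,2^{j+1})$, $j\geq0$,
	\begin{align*}
		\pi d_k:=
		\begin{cases}
			a_k&j\equiv k\mod n+1\,,\\
			\theta a_k&j\equiv0\mod n+1\,,\\
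			0&\text{otherwise}\,.
		\end{cases}
	\end{align*}
	Let $t$ run through the points at which $\int_1^td_k$ first reaches the values $1,2,\dots$, and let $\Lambda_k$ consist of the numbers $\la=(\pm t^{-1}-it^{-2})^{-1}\in\Cl_+$. As $\sum t^{-2}<\infty$, we obtain a symmetric Blaschke product
	\begin{align}\label{eq:blaschke}
		B_k(z):=\prod_{\la\in\Lambda_k}\frac{1-z/\la}{1-z/\bar\la}\,,
	\end{align}
	which is meromorphic on $\Cl$. The sequence $\Lambda_k^*$ consists of the points $\pm t$, and $|\#(\Lambda_k^*\cap J)-\int_Jd_k|\leq2$ for every bounded interval $J$.

	Now suppose that $\#(\Gamma\cap J)-\int_Jd$ is bounded uniformly in $J$, and that the function $d$ equals its maximum $d_{\max}$ on infinitely many blocks. These blocks form a long family, so $D(\Gamma)\geq d_{\max}$. For $d'>d_{\max}$, the intervals with $\#(\Gamma\cap J)\geq d'|J|$ have bounded length, and disjoint intervals of bounded length never form a long family. Thus $D(\Gamma)=d_{\max}$.

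	Applying this to $d_k$ and to $d_1+\dots+d_n$ gives $\pi D_{B_k}=a_k$ and $\pi D_{B_1\cdots B_n}=\max\{a_n,a\}=a$. All these products are analytic at $0$, so the second entry of the maximum in Theorem~\ref{thm:scalar}~{\em ii)} vanishes. The claim follows.
\end{proof}

At the threshold itself, both extreme alternatives occur. To show cyclicity we use an argument of M\"untz type; approximation theory enters in a similar way in \cite{CL25}.

\begin{example}\label{ex:critical}
	Let $m=0$. Let $\varphi_1(z)=e^{2\pi iz}$, and let $\varphi_2$ be the product of the form \eqref{eq:blaschke} with zeros $j+i$, where $j\in\Zl$ and $|j|\notin\{0,1,4,9,\dots\}$. Both functions have radius $\pi$. The space $K_V(\pi)$ is trivial for $\varphi_1$ and cyclic for $\varphi_2$.
\end{example}
\begin{proof}
	For $\varphi_2$, every interval $J$ contains at most $|J|+O(1)$ points of $\Lambda^*$, and dyadic blocks contain $|J|-O(|J|^{1/2})$ points. So $D_{\varphi_2}=1$, and both radii equal $\pi$. For $\varphi_1$ we have $K_V(\pi)=T(\pi)(H\cap H')=\{0\}$ by \cite[Prop.~2.3]{LL15}. For $\varphi_2$, consider the entire functions
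	\begin{align*}
		f_k(z):=\frac{z\,\sin\pi(z-i)}{(z-i)(z+k^2-i)}\,,\qquad k\geq1\,.
	\end{align*}
	They vanish at the zeros of $\varphi_2$ and are bounded by $C_k\min\{|z|,|z|^{-1}\}e^{\pi|y|}$. Hence $(f_k,f_k/\varphi_2)\in N^0_{\varphi_2}(\pi)$.

	Let $\eta\in\Hil$ be orthogonal to all $f_k$, and put $u(p):=\overline{\eta(p)}\sin\pi(p-i)/(p-i)$, an element of $L^2(\Rl_+,dp)$. For $\re\zeta>\frac12$ and $p>0$ we have $|p+\zeta^2|\geq\max\{\frac14,|p+\re\zeta^2|\}$. So $\zeta\mapsto\int_0^\infty u(p)(p+\zeta^2)^{-1}dp$ is bounded and analytic in this half plane. It vanishes at the points $\sqrt{k^2-i}$, which violate the Blaschke condition. Thus the Cauchy transform of $u$ vanishes identically, and $\eta=0$.
\end{proof}

\section{Reducible standard pairs}\label{sec:reducible}

For finite multiplicity, it is natural to ask how much of the sequence $r^m_1(\Phi)\leq\dots\leq r^m_n(\Phi)$ can be read off from the scalar function $\det\Phi$.

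\begin{proposition}\label{prop:det}
	Let $\Phi$ be an $n\times n$ inner function, $n<\infty$, and $m\geq0$. Then
	\begin{align}\label{eq:det}
		r^m_n(\Phi)\leq r^m(\det\Phi)\leq r^m_1(\Phi)+\dots+r^m_n(\Phi)\,.
	\end{align}
	All finite values of these $n+1$ radii which are compatible with \eqref{eq:det} and with the ordering of the $r^m_k$ occur for symmetric $\Phi$.
\end{proposition}
\begin{proof}
	If $(f,g)\in N^m_{\det\Phi}(r)$ and $v\in\Cl^n$, then $(fv,\,g\,{\rm adj}(\Phi)v)\in N^m_\Phi(r)$, where ${\rm adj}(\Phi)$ is the adjugate matrix. This gives the first inequality.

	For the second, let $a_k>r^m_k(\Phi)$. We can successively choose $s_k\in\Sec^m_\Phi(a_k)$ such that $s_1,\dots,s_n$ are independent. If $(F,G)$ has these columns, then $(\det F,\det G)$ is a non-zero element of $\Sec^m_{\det\Phi}(a_1+\dots+a_n)$.

	For the last claim, take $\Phi={\rm diag}(B_1,\dots,B_n)$ with $B_k$ from Proposition~\ref{prop:products}.
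\end{proof}

In particular, $K_V(r)$ is cyclic for all $r>0$ if and only if $r^m(\det\Phi)=0$, and for some $r$ if and only if $r^m(\det\Phi)<\infty$. Both conditions are explicit by Theorem~\ref{thm:scalar}. The exact value of the cyclicity radius is more delicate, and is not even continuous in the operator norm of $V$.

\begin{example}
	Let $\alpha,\beta\in\Rl$ with $\alpha^2+\beta^2=1$, and
	\begin{align*}
		\Phi(z)=\begin{pmatrix}\alpha e^{2iz}&-\beta e^{iz}\\ \beta e^{iz}&\alpha\end{pmatrix}.
	\end{align*}
	Then $(\rmin,\rcyc)=(0,1)$ for $\beta=0$, and $\rmin=\rcyc=\frac12$ for all $\beta\neq0$.
\end{example}
\begin{proof}
	The case $\beta=0$ is diagonal. In general, $\Phi$ maps $(0,1)$ to $(-\beta e^{iz},\alpha)$ and $(\beta,\alpha e^{iz})$ to $(0,e^{iz})$. After multiplication by $e^{-iz/2}$, this gives two elements of $\Sec^m_\Phi(\frac12)$, which are independent for $\beta\neq0$. So $r^m_1\leq r^m_2\leq\frac12$. Since $\det\Phi=e^{2iz}$, \eqref{eq:det} gives $r^m_1+r^m_2\geq1$.
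\end{proof}

We now allow arbitrary multiplicity. A {\em $k$-compression} of $\Phi$ is a $k\times k$ inner function of the form $\Psi=X\Phi Y$, where $X:\Cl_+\to\mathcal B(\NN,\Cl^k)$ and $Y:\Cl_+\to\mathcal B(\Cl^k,\NN)$ are analytic and contractive. In the next theorem, the radii on the right hand sides are those computed in Theorems~\ref{thm:main} and~\ref{thm:scalar}.

\begin{theorem}\label{thm:minmax}
	Let $\Phi$ be a symmetric inner function of multiplicity $n\leq\infty$, and $m\geq0$.
	\begin{enumerate}
		\item For each finite $k\leq n$,
		\begin{align*}
			r^m_k(\Phi)=\inf\{r^m_k(\Psi):\Psi\text{ \rm is a $k$-compression of }\Phi\}\,.
		\end{align*}
		In particular, $\rmin(V)$ is the infimum of $r^m(\varphi)$ over all $1$-compressions $\varphi$.
		\item The cyclicity radius is
		\begin{align*}
			\rcyc(V)=\sup_{0\neq\eta\in\Hil}\;\inf\{r^m(\varphi):\varphi=X\Phi Y\text{ \rm is a $1$-compression with }X\eta\neq0\}\,.
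		\end{align*}
	\end{enumerate}
\end{theorem}
\begin{proof}
	{\em i)} Let $\Psi=X\Phi Y$ be a $k$-compression. Almost everywhere on $\Rl$, unitarity of $\Psi$ forces $Y$ to be isometric and $X$ to be isometric on the range of $\Phi Y$. Hence $X^*\Psi=X^*X\Phi Y=\Phi Y$. It follows that
	\begin{align}\label{eq:lift}
		(f,g)\longmapsto\big(X(\bar z)^*f(z),\,Y(z)g(z)\big)
	\end{align}
	maps $N^m_\Psi(r)$ into $N^m_\Phi(r)$ and preserves independence. This proves ``$\leq$''.

	Conversely, let the columns of $(F,G)$ be $k$ independent elements of $N^m_\Phi(r)$. Consider the closed subspace of $\Hy^2(\Cl_+,\NN)$ spanned by the columns of $e^{itz}z^{-1/2}e_rG$, $t\geq0$. By the Beurling--Lax--Halmos theorem \cite{Lax59,Hal61}, it equals $Y\Hy^2(\Cl_+,\NN_0)$ for some Hilbert space $\NN_0$ and some bounded analytic $Y$ with isometric boundary values. The ranges of $Y(p)$ and $G(p)$ agree almost everywhere, so we may take $\NN_0=\Cl^k$. Thus $G=YG_1$, with a $k\times k$ matrix $G_1$ whose columns lie in $e_r^{-1}\Hy_+$.

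	In the same way $F(z)=X(\bar z)^*F_1(z)$ on $\Cl_-$, where $X$ is bounded and analytic on $\Cl_+$, $X^*$ is isometric on $\Rl$, and the columns of $F_1$ lie in $e_r\Hy_-$. On $\Rl$, the equation $F=\Phi G$ becomes $\Phi Y=X^*F_1G_1^{-1}$. Hence $\Psi:=X\Phi Y=F_1G_1^{-1}$ is unitary almost everywhere, so it is a $k$-compression. The columns of $(F_1,G_1)$ are independent elements of $N^m_\Psi(r)$, whence $r^m_k(\Psi)\leq r$.

	{\em ii)} Suppose $K_V(r)$ is cyclic, and let $\eta\neq0$. There is $(f,g)\in N^m_\Phi(r)$ with $\langle\eta,f\rangle\neq0$. The $1$-compression constructed from it in {\em i)} has $r^m(\varphi)\leq r$ and $f=X^*f_1$, so $X\eta\neq0$. The right hand side is therefore at most $r$.

	Suppose $K_V(r)$ is not cyclic, and let $\eta\neq0$ be orthogonal to it. For any $1$-compression with $r^m(\varphi)<r$, the map \eqref{eq:lift} and Lemma~\ref{lem:RS}~{\em i)} show that $X\eta=0$. The right hand side is therefore at least $r$.
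\end{proof}

It remains to consider a general two-dimensional pair. The projections onto $\ker P_\pm$ and the spectral projections of the mass operator $2(P_+P_-)^{1/2}$ commute with $T$, with $V$, and with the modular data of $H$. Consequently $H$, $T$ and $V$ decompose along
\begin{align*}
	\Hil=\ker P_-\oplus\ker P_+\oplus\int^\oplus_{(0,\infty)}\Hil_m\,d\mu(m)\,.
\end{align*}
Clearly $\rmin$ is the minimum, and $\rcyc$ the maximum, of the radii of the non-zero summands.

On $\ker P_-$ we have a one-dimensional pair with generator $P_+$. On $\ker P_+$ we have
\begin{align*}
	K_V(r)=V\big(e^{-irP_-}V^*H'\cap e^{irP_-}H\big)\,,
\end{align*}
so the radii are those of the endomorphism $V^*$ of the one-dimensional pair $(H',e^{i\xi P_-})$. The third summand is covered by the following statement, in which $V_m$ is the fiber of $V$ at mass $m$.

\begin{corollary}
	If $\ker P_\pm=\{0\}$, then, with respect to $\mu$,
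	\begin{align*}
		\rmin(V)=\essinf_m\,\rmin(V_m)\,,\qquad\rcyc(V)=\esssup_m\,\rcyc(V_m)\,.
	\end{align*}
	For the multiplicity free pairs of \cite[Thm.~3.3]{LL15}, $V_m$ is given by a scalar inner function $\varphi_m$, and both fiber radii equal the number $r^m(\varphi_m)$ of Theorem~\ref{thm:scalar}.
\end{corollary}
\begin{proof}
	If two real orthogonal projections $E_1,E_2$ are decomposable, the projection $\lim_j(E_1E_2)^j$ onto the intersection of their ranges is decomposable and can be computed fiberwise. We apply this first to $K:=K_V(r)$, and then to its complex orthogonal complement $K'\cap iK'$. It follows that $K$ is trivial, respectively cyclic, if and only if almost all $K_{V_m}(r)$ are. Now let $r$ run through the positive rationals.
\end{proof}

\section{Discussion and Conclusions}\label{sec:conclusions}

Under second quantization, a real subspace is cyclic exactly when the Fock vacuum is cyclic for the corresponding von Neumann algebra. Our results therefore give the length scale at which the Reeh--Schlieder property sets in for the second quantized nets considered in \cite{LL15}.

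Once $\Phi$ is meromorphic, this scale depends only on high energies. For a massive particle there are two high energy limits, $p\to\infty$ and $p\to0$, and each controls one side of a double cone. Indeed, let the multiplicity be finite, and consider a double cone with lightlike sides $2a$ and $2b$ at mass $m$. Up to a translation, its subspace is the space $K_V(a)$ for mass $m\sqrt{b/a}$. Since $R(\Phi(c\,\cdot))=cR(\Phi)$ for $c>0$, Theorem~\ref{thm:main} shows that this subspace is cyclic if
\begin{align*}
	a>R(\Phi)\qquad\text{and}\qquad b>R(\gamma_m\Phi)\,,
\end{align*}
and not cyclic if either inequality is reversed. For a scattering function, $\gamma_m\varphi=\varphi$, the two bounds agree. By \eqref{eq:jensen} they are then governed by the growth of the phase shift, and the failure of additivity has a simple explanation: two phase shifts can grow in disjoint ranges of energy.

Two points are left open. First, we have no explicit criterion for the size of $K_V(r)$ exactly at the threshold. Example~\ref{ex:critical} shows that the radius alone does not decide this, and the question is close to that of completeness of exponentials on an interval of critical length. Second, for $r^m_k$ with $k<n$, and for infinite multiplicity, our formulas are variational. We do not know a description of these radii as direct as Definition~\ref{def:R}.

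\appendix
\section{Appendix}\label{sec:appendix}

Here we prove Proposition~\ref{prop:sections} and Lemma~\ref{lem:scale}.

\subsection{Local subspaces as spaces of sections}\label{app:sections}

\begin{proof}[Proof of Proposition~\ref{prop:sections}]
	{\em i)} A vector $\psi$ lies in $K_V(r)$ if and only if $\psi=f=\Phi g$ on $\Rl_+$, with $\sharp$-invariant $f\in e_r\Hy_-$ and $g\in e_r^{-1}\Hy_+$. By symmetry, $f=\Phi g$ then also holds on $\Rl_-$. So $K_V(r)$ corresponds to the fixed points of the conjugation $(f,g)\mapsto(f^\sharp,g^\sharp)$ of $N^m_\Phi(r)$. These span $N^m_\Phi(r)$ over $\Cl$.

	{\em ii)} Near each non-zero real point, the functions $f$ on $\Cl_-$ and $\Phi g$ on $\Cl_+$ attain the same boundary values in the local $L^2$ sense. By Morera's theorem they define one analytic function on $\Cl^*$. The same holds for $g$ on $\Cl_+$ and $\Phi(\bar z)^*f(z)$ on $\Cl_-$. We thus obtain a section $s$.

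	Hardy functions are bounded by $C|y|^{-1/2}$, so \eqref{eq:norm} gives
	\begin{align*}
		|s(z)|\leq C\,|z/y|^{1/2}\,e^{r|y|+r|\im(\kappa/z)|}\,.
	\end{align*}
	For $|z|\geq2$, averaging the subharmonic function $|s|$ over the unit disc around $z$ yields $|s(z)|\leq C'|z|^{1/2}e^{r|y|}$. The ratio $|z/y|$ is invariant under $z\mapsto-1/z$. So the same argument in the variable $-1/z$ gives $|s(z)|\leq C'|z|^{-1/2}e^{r|\im(\kappa/z)|}$ for $|z|\leq\frac12$. This proves \eqref{eq:growth}.

	{\em iii)} With $N$ as in \eqref{eq:growth}, put $\chi(z):=z^{-N-1}(\sin\delta z)^{2N+2}$, where $(2N+2)\delta=r'-r$. Then $e_{r'}\chi g$ on $\Cl_+$ and $e_{r'}^{-1}\chi f$ on $\Cl_-$ are bounded by $C\min\{|z|,|z|^{-1}\}$. Hence they lie in $\Hy_+$ and $\Hy_-$, respectively.
\end{proof}

\subsection{The choice of the discs}\label{app:scale}

We use Beurling's minimum principle, in its form for the half plane. A sequence $z_j=x_j+iy_j\in\Cl_+$ is {\em separated} if the pseudohyperbolic distances $|z_j-z_k|/|z_j-\bar z_k|$, $j\neq k$, have a positive lower bound.

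\begin{theorem}{\bf\cite[Thm.~1]{Beu65}}\label{thm:beurling}
	Let $z_j\to\infty$ be a separated sequence in $\Cl_+$ with $\sum_jy_j^2/(1+|z_j|^2)=\infty$, and let $\delta>0$. If a positive harmonic function $u$ on $\Cl_+$ satisfies $u(z_j)\geq\delta y_j$ for all $j$, then $u(z)\geq\delta y$ on all of $\Cl_+$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
	We first note that for $x,t\in\Rl$ and $b>0$,
	\begin{align*}
		\int_{D(x,2b)}\frac{|\im\zeta|}{|\zeta-t|^2}\,dA(\zeta)\leq C_1\,\frac{b^3}{b^2+(t-x)^2}\,,
	\end{align*}
	with an absolute constant $C_1$. For $|t-x|\leq4b$ this follows by bounding the integrand by $|\zeta-t|^{-1}$, and otherwise by bounding it by $8b/(t-x)^2$. Integrating against $\om(t)dt/\pi$ gives
	\begin{align*}
		\int_b^{2b}2\pi L\,\Om_{x,L}\,dL\leq C_1b^2\,\Om(x+ib)\,.
	\end{align*}
	So $\Om_{x,L}\leq C_1\Om(x+ib)$ for some $L\in[b,2b]$. With $\delta:=\eps/C_1$, it therefore suffices to find a function $\ell$ with the stated regularity such that
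	\begin{align}\label{eq:goal}
		\Om(x+i\ell(x))\leq\delta\,\ell(x)\,,\qquad x\in\Rl\,.
	\end{align}

	Let $Z:=\{z:y\geq\eps^{-1},\ \Om(z)\geq\delta y\}$, and choose a maximal subset $\{z_j\}\subset Z$ with mutual pseudohyperbolic distances at least $\frac12$. If it is infinite, then $z_j\to\infty$. By dominated convergence, $\Om(iy)/y\to0$ as $y\to\infty$. Theorem~\ref{thm:beurling} thus implies
	\begin{align}\label{eq:short}
		\sum_j\frac{y_j^2}{1+|z_j|^2}<\infty\,,
	\end{align}
	and in particular $y_j=o(|x_j|)$. Define
	\begin{align*}
		\ell(t):=\eps^{-1}+\sup_j\,\max\big\{0,\;4y_j-\tfrac14|t-x_j|\big\}\,,
	\end{align*}
	where an empty supremum is $0$. The $j$-th term has height $4y_j$ and is supported in $|t-x_j|\leq16y_j$. Hence $\ell$ is finite, has Lipschitz constant $\frac14$, and is $o(|t|)$ at infinity. For large $j$, the integral of the $j$-th term against $dt/(1+t^2)$ is $O(y_j^2/|z_j|^2)$. So $\ell$ is Poisson integrable by \eqref{eq:short}.

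	Finally, by maximality each $z\in Z$ has pseudohyperbolic distance less than $\frac12$ from some $z_j$. This implies $y<3y_j$ and $|x-x_j|<\frac43y_j$, and hence $y<\ell(x)$. Thus no point $x+i\ell(x)$ lies in $Z$. Since $\ell\geq\eps^{-1}$, this proves \eqref{eq:goal}.
\end{proof}

\end{document}
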